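\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero-sum cycles in regular digraphs]{Spectral methods for zero-sum cycles in regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question going back to Friedland and to Alon and Linial asks which degree forces a zero-sum directed cycle in a regular digraph whose arcs are labelled by a group of order $k$. The answer exceeds $k$, and the best previous upper bound is $e^3(k-1)$; for $t$ vertex-disjoint cycles it is $25tk$. We show (1) that degree $(e+o(1))tk$ always suffices, and (2) that the threshold is $(1+o(1))tk$ for labelled digraphs whose period $m\le k$ tends to infinity. The second result is asymptotically optimal, while the optimal constant for arbitrary labellings remains open. Both rest on (3) a sharp estimate for the multilinear coefficient of a polynomial whose growth is controlled by a Hermitian form of small trace.
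\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

A well-known theorem of Friedland~\cite{Fri89} asserts that every $7$-regular digraph has a directed cycle of even length. Thomassen~\cite{Tho92} later lowered $7$ to $3$. For larger moduli, Alon and Linial~\cite{AL89} used the local lemma to find a cycle of length divisible by $k$ in any regular digraph of degree at least a constant times $k\log k$. These are instances of a zero-sum problem. Let $D$ be a finite digraph without loops or parallel arcs (opposite arcs are allowed), and call it \textbf{$d$-regular} if all indegrees and outdegrees equal~$d$. Given a labelling $w$ of the arcs by a group $\Gamma$ of order~$k$, a closed directed walk is \textbf{zero-sum} if the ordered product of its labels is the identity. How large must $d$ be to force a zero-sum cycle, that is, such a walk with no repeated vertex?

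For complete digraphs, where the question is due to Alon and Krivelevich~\cite{AK21}, degree $2k-2$ suffices~\cite{AAC22,BBK22}, and degree $k$ suffices when $k$ is odd~\cite{CGHS25}. For general regular digraphs a linear bound was found only recently, by Sivashankar~\cite{Siv26}. He proved that degree $e^3(k-1)$ forces a zero-sum cycle and that degree $25tk$ forces $t$ vertex-disjoint ones, and he gave a $k$-regular example with none. His proof extends that of Friedland: the permanent of the adjacency matrix is written as a coefficient of a determinant, which is then bounded by the inequalities of Cauchy and Hadamard.

We keep Sivashankar's identity and replace the estimates. The point is that the size of the determinant is governed by the large singular values of a labelled adjacency matrix, and hence by a vanishing proportion of the directions in its domain. Using this, we

\begin{compactenum}[(i)]
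\item lower the constants $e^3\approx 20.09$ and $25$ to $e+o(1)$ for all labellings;
\item obtain the optimal constant $1+o(1)$ for labelled digraphs of large period; and
\item prove an inequality for coefficients of polynomials, from which both bounds follow.
\end{compactenum}

We do not settle the question in full: for arbitrary labellings, our results leave the optimal asymptotic constant between $1$ and~$e$. The precise statements are as follows.

\subsection{Degree Thresholds for Zero-Sum Cycles}

Our first theorem assumes nothing about the group or the labelling (see Section~\ref{sec:general} for the proof).

\begin{thm}
\label{thm:general}
For every $\eta>0$ there is a $k_0$ with the following property. Let $\Gamma$ be a group of order $k\ge k_0$, let $t\ge1$, and let $d\ge(e+\eta)tk$. Then every $\Gamma$-labelled $d$-regular digraph has $t$ pairwise vertex-disjoint zero-sum cycles.
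\end{thm}

Say that a labelled digraph is \textbf{$m$-periodic} if the length of every zero-sum closed walk is divisible by~$m$. For instance, if $D$ has a homomorphism to the directed $m$-cycle, then it is $m$-periodic under every labelling. Likewise, any $D$ is $m$-periodic if some homomorphism $\Gamma\to\Z/m$ sends all labels to~$1$. For $m\ge3$ put
\[
c_m=\frac{2e}{m}\,\max_{x>0}\frac{\log(1+x^m)}{x^2}.
\]
Numerically $c_3\approx1.27$ and $c_4\approx1.09$, and Lemma~\ref{lem:cm} gives $1\le c_m\le1+2/m^2$ for $m\ge16$. Our second theorem, proved in Section~\ref{sec:periodic}, therefore determines the threshold asymptotically as $m\to\infty$.

\begin{thm}
\label{thm:periodic}
For every $\eta>0$ there is a $k_0$ with the following property. Let $\Gamma$ be a group of order $k\ge k_0$, let $3\le m\le k$ and $t\ge1$, and let $d\ge(c_m+\eta)tk$. Then every $m$-periodic $\Gamma$-labelled $d$-regular digraph has $t$ pairwise vertex-disjoint zero-sum cycles. For $\Gamma=\Z/k$ this conclusion fails when $d=tk-1$.
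\end{thm}

In particular, one can prescribe the label sum and the residue of the length together, in any regular digraph, at the optimal degree.

\begin{cor}
\label{cor:length}
For every $\eta>0$ there is an $m_0$ such that the following holds for all $m\ge m_0$, all $t\ge1$ and all finite groups~$\Gamma$. If $d\ge(1+\eta)tm|\Gamma|$, then every $\Gamma$-labelled $d$-regular digraph has $t$ pairwise vertex-disjoint zero-sum cycles whose lengths are divisible by~$m$. If $\Gamma$ is cyclic of order coprime to~$m$, this fails when $d=tm|\Gamma|-1$.
\end{cor}

\subsection{An Inequality for Multilinear Coefficients}

For a polynomial $f\in\C[z_1,\dots,z_n]$, let $\langle f\rangle$ be its coefficient of $z_1\cdots z_n$. Suppose that $|f(z)|\le\exp(\frac12z^*Kz)$ for a Hermitian matrix $0\preceq K\preceq I$. Cauchy's estimate gives $|\langle f\rangle|\le e^{n/2}$, which is attained for $K=I$. When $K$ has small trace, a factor of almost $e^n$ can be saved, even if the growth condition is known only on a polydisc (see Section~\ref{sec:coefficient} for the proof).

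\begin{thm}
\label{thm:coefficient}
Let $R\ge2$, and let $K$ be a Hermitian $n\times n$ matrix with $0\preceq K\preceq I$. If a polynomial $f$ satisfies $|f(z)|\le\exp(\frac12z^*Kz)$ whenever $\|z\|_\infty<R$, then
\[
|\langle f\rangle|\le\exp\Big(-\frac n2+\frac{3n}{R}+R^2\tr K\Big).
\]
\end{thm}

\section{Background: Permanents and Block Determinants}
\label{sec:background}

We write $|z|$ for the Euclidean norm of a vector, and $\|X\|$ and $\|X\|_\F$ for the operator and Frobenius norms of a matrix. We use singular value decompositions, unitary triangularization, and Schur's inequality $\sum_\mu|\mu|^2\le\|X\|_\F^2$ for the eigenvalues $\mu$ of~$X$; see~\cite{HJ13}. Eigenvalues are always counted with algebraic multiplicity, and $\log0=-\infty$.

From now on $D$ is a $d$-regular digraph on $[n]=\{1,\dots,n\}$, so that $d<n$, and $w$ labels its arcs by a group $\Gamma$ of order $k\ge2$. A \textbf{cycle factor} is a set of vertex-disjoint directed cycles covering~$[n]$.

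\begin{defn}
Let $\psi$ be a unitary representation of $\Gamma$ of dimension~$q$. The matrix $B_\psi$ consists of $n\times n$ blocks of size $q\times q$. Its $(u,v)$-block is $\frac1d\psi(w(uv))$ if $uv$ is an arc and zero otherwise. For $z\in\C^n$ we let $Z$ be the block diagonal matrix with blocks $z_vI_q$, the value of $q$ being clear from context. A vector $y\in\C^n$ defines $Y$ in the same way.
\end{defn}

Let $M$ and $L$ be the matrices $B_\psi$ of the trivial and of the regular representation. For $j\ge1$, let $\psi_j$ be obtained from $j$ copies of the regular representation by removing one trivial summand. Its character is $jk-1$ at the identity and $-1$ elsewhere. We set
\begin{equation}
\label{eq:pj}
p_j(z)=\det(I-ZB_{\psi_j}),\qquad\text{so that}\qquad p_j(z)\det(I-ZM)=\det(I-ZL)^j.
\end{equation}
The next lemma, including its use of finite differences, is Sivashankar's argument~\cite[Sections~2 and~4]{Siv26}. We recall the proof for convenience.

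\begin{lem}
\label{lem:large}
Let $d\ge tk$, and suppose that $D$ does not have $t$ pairwise vertex-disjoint zero-sum cycles. Then $|\langle p_j\rangle|\ge\exp(-n-n/k)$ for some $j\in[t]$.
\end{lem}

\begin{proof}
The coefficient $\langle p_j\rangle$ is $(-1)^n$ times the sum of those principal minors of $B_{\psi_j}$ that use one index from each block. Expand these minors and sum over the indices. Each cycle factor $\mathcal C$ contributes $d^{-n}\prod_{C\in\mathcal C}(-\tr\psi_j(w(C)))$, where $w(C)$ is the ordered product along~$C$. Hence
\[
\langle p_j\rangle=P(j),\qquad\text{where}\quad P(x)=d^{-n}\sum_{\mathcal C}(1-kx)^{N(\mathcal C)}
\]
and $N(\mathcal C)$ counts the zero-sum cycles in~$\mathcal C$. By assumption $\deg P<t$, so $\sum_{j=0}^t(-1)^j\binom tjP(j)=0$. Thus $|P(j)|\ge2^{-t}P(0)$ for some $j\in[t]$. Now $P(0)=\per M$, and a doubly stochastic matrix of order $n$ has permanent at least $n!/n^n\ge e^{-n}$ by the theorem of Egorychev~\cite{Ego81} and Falikman~\cite{Fal81}. Finally, $t\le d/k\le n/k$.
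\end{proof}

\section{A growth criterion for zero-sum cycles}
\label{sec:coefficient}

To prove Theorem~\ref{thm:coefficient} we represent $\langle f\rangle$ by an integral whose weight is adapted to~$K$. Weighted representations of this type go back to Berndtsson and Andersson~\cite{BA82}. We verify the one we need directly, by deforming it to a product of one-variable formulas.

\begin{proof}[Proof of Theorem~\ref{thm:coefficient}]
Let $\Omega=\{z\in\C^n\mid\|z\|_\infty<R\}$. For $z\in\Omega$, $v\in[n]$ and $s\in[0,1]$ define
\[
h_v=\frac{|z_v|^2}{R^2-|z_v|^2},\qquad
\Delta_v=\frac{R^2}{(R^2-|z_v|^2)^2},\qquad
\xi_v=s\,\overline{(Kz)_v}+\frac{\overline z_v}{R^2-|z_v|^2}.
\]
Write $\overline\partial_v=\partial/\partial\overline z_v$ and $\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_n)$. Then
\[
\sum_v\xi_vz_v=s\,z^*Kz+\sum_vh_v
\qquad\text{and}\qquad
J:=(\overline\partial_v\xi_u)_{u,v}=s\overline K+\Delta.
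\]
The function $g(z,\xi)=f(z)\prod_v\xi_ve^{-\xi_vz_v}$ is holomorphic in $(z,\xi)$. With $\lambda$ denoting Lebesgue measure, put
\[
\mathcal I(s)=\pi^{-n}\int_\Omega g(z,\xi)\det J\,d\lambda.
\]

We first show that $\mathcal I$ is constant. Let $C_{uv}$ be the cofactor of the entry $J_{uv}$. Then $\sum_vJ_{u'v}C_{uv}=\delta_{uu'}\det J$. We also have $\sum_v\overline\partial_vC_{uv}=0$, the usual identity for the cofactors of a Jacobian matrix, which holds because the $\overline\partial_v$ commute. Denoting $\partial/\partial s$ by a dot, we obtain
\[
\frac{\partial}{\partial s}(g\det J)
=\sum_u\frac{\partial g}{\partial\xi_u}\,\dot\xi_u\det J+g\sum_{u,v}C_{uv}\,\overline\partial_v\dot\xi_u
=\sum_v\overline\partial_v\Big(g\sum_u\dot\xi_uC_{uv}\Big).
\]
Each function here is $\exp(-s\,z^*Kz-\sum_vh_v)$ times a polynomial in $s$, $z$, $\overline z$ and the quantities $(R^2-|z_v|^2)^{-1}$. Extended by zero outside $\Omega$, it is smooth and compactly supported on $[0,1]\times\C^n$. So the right side integrates to zero, and $\mathcal I(1)=\mathcal I(0)$.

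Next, $\mathcal I(0)=\langle f\rangle$. It is enough to check this for a monomial, for which the integral is a product of $n$ integrals over discs. By rotational symmetry, the $v$-th factor vanishes unless $z_v$ has exponent~$1$. The substitution $h=h_v$ carries the measure $\pi^{-1}\Delta_v\,d\lambda$ on the disc to Lebesgue measure on $[0,\infty)$. For exponent $1$ the factor is therefore $\int_0^\infty he^{-h}\,dh=1$.

It remains to bound $\mathcal I(1)$. Since $\overline K\succeq0$ and $\Delta_v\ge R^{-2}$,
\[
0<\det J=\det\Delta\cdot\det(I+\Delta^{-1/2}\overline K\Delta^{-1/2})\le\det\Delta\cdot\exp(R^2\tr K).
\]
Put $a_v=|(Kz)_v|$, so that $\sum_va_v^2=z^*K^2z\le z^*Kz$. The second summand of $\xi_v$ has modulus $\sqrt{h_v(1+h_v)}/R\le(h_v+\frac12)/R$. The inequalities $x\le e^{x-1}$ and $a_v\le\frac12(1+a_v^2)$ now give
\[
|\xi_v|\le\exp\Big(\frac{a_v^2}{2}-\frac12+\frac{h_v+\frac12}{R}\Big).
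\]
In $|g|$, the factor $e^{-z^*Kz}$ thus absorbs both $|f(z)|$ and $\exp(\frac12\sum_va_v^2)$. Hence
\[
|\mathcal I(1)|\le e^{-n/2+R^2\tr K}\Big(\int_0^\infty e^{(h+1/2)/R-h}\,dh\Big)^n.
\]
The last integral equals $e^{1/(2R)}/(1-1/R)$, which is at most $e^{3/R}$ for $R\ge2$.
\end{proof}

\begin{rem}
The term $-n/2$ cannot be improved. Let $K$ be the orthogonal projection onto the constant vectors, and let $f(z)=e^{n/2}(\frac1n\sum_vz_v)^n$. The growth condition holds on all of $\C^n$, while $\tr K=1$ and $\langle f\rangle=e^{n/2}n!/n^n\ge e^{-n/2}$.
\end{rem}

Together with Lemma~\ref{lem:large}, this gives the criterion used for both degree bounds.

\begin{prop}
\label{prop:criterion}
Let $k\ge R\ge2$ and $d\ge tk$, and put $\rho=\exp(\frac12+\frac7R)$. Suppose that for each $j\in[t]$ there is a Hermitian matrix $0\preceq K\preceq I$ with $\tr K\le n/R^3$ such that
\[
\log|p_j(\rho z)|\le\frac12z^*Kz+\frac nR\qquad\text{whenever }\|z\|_\infty<R.
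\]
Then $D$ has $t$ pairwise vertex-disjoint zero-sum cycles.
\end{prop}

\begin{proof}
Theorem~\ref{thm:coefficient}, applied to $e^{-n/R}p_j(\rho z)$, gives $\rho^n|\langle p_j\rangle|\le\exp(-n/2+5n/R)$. Therefore $|\langle p_j\rangle|\le\exp(-n-2n/R)<\exp(-n-n/k)$ for all $j\in[t]$, and Lemma~\ref{lem:large} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:general}

We begin by separating the large singular values from the small ones. Let $\psi$ be a unitary representation of dimension~$q$, and fix a singular value decomposition $B=B_\psi=USV^*$. Given $\tau\in(0,1)$, let $\Pi$ be the coordinate projection onto the positions where the diagonal matrix $S$ exceeds~$\tau$. For $y\in\C^n$ define
\[
T=S^{1/2}V^*YUS^{1/2},\qquad T_0=\Pi T\Pi,\qquad T_1=T-T_0.
\]
These matrices depend linearly on~$y$. Since $\Pi T_1\Pi=0$, we have
\begin{equation}
\label{eq:orth}
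\|T\|_\F^2=\|T_0\|_\F^2+\|T_1\|_\F^2,\qquad\tr(T_1T_0)=0,\qquad\tr T^2=\tr T_0^2+\tr T_1^2.
\end{equation}

\begin{lem}
\label{lem:split}
The following hold for all $y\in\C^n$.
\begin{compactenum}[(a)]
\item $T$ and $YB$ have the same characteristic polynomial. In particular, $\tr T=0$.
\item $\|T\|_\F^2\le\frac qd|y|^2$.
\item $\|T_1\|\le2\sqrt\tau\,\|y\|_\infty$.
\item $\|T_0\|_\F^2=y^*Qy$ for a Hermitian matrix $Q$ with $0\preceq Q\preceq\frac qdI$ and $\tr Q\le\frac{qn}{\tau^2d^2}$.
\end{compactenum}
\end{lem}

\begin{proof}
The matrices $T$ and $YB$ are the products of $S^{1/2}V^*$ and $YUS^{1/2}$ in the two possible orders, and $D$ has no loops. This proves~(a).

As $D$ is $d$-regular and has no parallel arcs, every diagonal block of $B^*B$ and of $BB^*$ equals $\frac1dI_q$. Let $G=VSV^*$ and $H=USU^*$, so that $G^2=B^*B$ and $H^2=BB^*$. Then (b) follows from
\[
\|T\|_\F^2=\tr(GYHY^*)\le\|GY\|_\F\,\|HY^*\|_\F=\frac qd|y|^2.
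\]

For a block vector $x$, the Cauchy--Schwarz inequality gives $|(Bx)_u|^2\le\frac1d\sum_{v}|x_v|^2$, where $v$ runs over the outneighbors of~$u$. Summing over $u$ shows that $\|S\|=\|B\|\le1$. Since $\|(I-\Pi)S^{1/2}\|\le\sqrt\tau$ and $T_1=(I-\Pi)T+\Pi T(I-\Pi)$, we get~(c).

Finally, $\|T_0\|_\F^2$ is a positive semidefinite Hermitian form in~$y$, and its matrix satisfies $Q\preceq\frac qdI$ by~(b). It equals $\tr(G_0YH_0Y^*)$, where $G_0=V\Pi SV^*$ and $H_0=U\Pi SU^*$. We have $0\preceq G_0\preceq B^*B/\tau$ and $0\preceq H_0\preceq BB^*/\tau$. The diagonal blocks of $G_0$ and $H_0$ therefore have norm at most $1/(\tau d)$, and $Q_{vv}=\tr\big((G_0)_{vv}(H_0)_{vv}\big)\le q/(\tau d)^2$.
\end{proof}

Next we bound the determinant in terms of
\[
\Phi(y)=\|T_0\|_\F^2+\re\tr T_0^2=\tfrac12\|T_0+T_0^*\|_\F^2.
\]

\begin{lem}
\label{lem:det}
If $\|T_1\|\le\gamma\le\frac12$, then $2\log|\det(I-YB)|\le\Phi(y)+|\tr T^2|+10\gamma\|T\|_\F^2$.
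\end{lem}

\begin{proof}
Write $W=\|T\|_\F^2$ and $X=(I-T_1)^{-1}T_0$. By Lemma~\ref{lem:split}(a),
\[
\det(I-YB)=\det(I-T_1)\det(I-X).
\]
Since $|\tr T_1^r|\le\gamma^{r-2}W$ for $r\ge3$, the power series of the logarithm gives
\[
2\log|\det(I-T_1)|\le-2\re\tr T_1-\re\tr T_1^2+2\gamma W.
\]
Applying $\log x\le x-1$ to the eigenvalues of $(I-X)^*(I-X)$ gives
\[
2\log|\det(I-X)|\le\|X\|_\F^2-2\re\tr X.
\]
Here $\|X\|_\F\le\|T_0\|_\F/(1-\gamma)$, so $\|X\|_\F^2\le\|T_0\|_\F^2+6\gamma W$. Moreover $X=T_0+T_1T_0+T_1^2X$, so by~\eqref{eq:orth},
\[
|\tr X-\tr T_0|=|\tr(T_1^2X)|\le2\gamma\|T_1\|_\F\|T_0\|_\F\le\gamma W.
\]
Add the two determinant bounds, and use $\tr T_0+\tr T_1=0$ and $\tr T_1^2=\tr T^2-\tr T_0^2$.
\end{proof}

The term $\tr T^2$ counts cycles of length two, and it is small in a counterexample.

\begin{lem}
\label{lem:digons}
Let $d\ge tk$ and $\psi=\psi_j$ with $j\in[t]$. If $D$ does not have $t$ pairwise vertex-disjoint zero-sum cycles, then $|\tr T^2|\le4|y|^2/\sqrt k$ for all $y\in\C^n$.
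\end{lem}

\begin{proof}
By Lemma~\ref{lem:split}(a), $\tr T^2=d^{-2}\sum y_uy_v\tr\psi_j(w(uv)w(vu))$, summed over the ordered pairs $(u,v)$ for which both $uv$ and $vu$ are arcs. If the cycle $uvu$ is not zero-sum, the trace is~$-1$. By regularity such pairs contribute at most $|y|^2/d$ in absolute value.

For the other pairs the trace is $jk-1\le d$. The vertices of a maximal family of disjoint zero-sum $2$-cycles form a set $A$ with $|A|\le2t$ that meets all these pairs. Their contribution is thus at most
\[
\frac2d\sum_{u\in A}|y_u|\sum_{v\colon uv\text{ an arc}}|y_v|\le\frac2d\sqrt{2t}\,\sqrt d\,|y|^2\le\frac{3|y|^2}{\sqrt k}.\qedhere
\]
\end{proof}

We now fix parameters for the rest of the paper. Given $\eta>0$, choose $R\ge40$ so large that
\begin{equation}
\label{eq:R}
e^{14/R}(1-1/R)^{-2}<1+\eta/e,
\end{equation}
and set $\rho=\exp(\frac12+\frac7R)\le2$ and $\tau=R^{-12}/16$. If $y=\rho z$ with $\|z\|_\infty<R$, then by Lemma~\ref{lem:split}(c),
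\begin{equation}
\label{eq:range}
|y|^2\le4R^2n\qquad\text{and}\qquad\|T_1\|\le R^{-5}.
\end{equation}
The phrase ``for large $k$'' will mean that $k\ge k_0$, where $k_0\ge R$ depends on $\eta$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume that the $t$ cycles do not exist. We reach a contradiction by checking the hypothesis of Proposition~\ref{prop:criterion}. Fix $j\in[t]$ and take $\psi=\psi_j$, so that $q/d\le1/(e+\eta)$. Put $\kappa=1/(e+\eta)+4/\sqrt k$. By~\eqref{eq:R}, we have $\kappa\le\kappa\rho^2\le1$ for large~$k$.

We have two bounds on $\Phi$, both valid on all of~$\C^n$. First, \eqref{eq:orth} gives $\re\tr T_0^2\le|\tr T^2|+\|T_1\|_\F^2$, so Lemmas~\ref{lem:split}(b) and~\ref{lem:digons} yield
\[
\Phi(y)\le\|T\|_\F^2+|\tr T^2|\le\kappa|y|^2.
\]
Second, $\Phi(y)\le2\|T_0\|_\F^2=2y^*Qy$. The first bound has the right constant and the second has small trace. To combine them, let $K$ be the orthogonal projection onto the sum of the eigenspaces of $Q$ with eigenvalue greater than $R^{-10}$. By Lemma~\ref{lem:split}(d), for large $k$,
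\[
\tr K\le R^{10}\tr Q\le\frac{R^{10}n}{\tau^2k}\le\frac n{R^3}.
\]
As $T_0+T_0^*$ is real-linear in~$y$, the function $\sqrt\Phi$ satisfies the triangle inequality. Applying the first bound to $Ky$ and the second to $(I-K)y$, we find $\sqrt{\Phi(y)}\le\sqrt\kappa\,|Ky|+\sqrt2\,R^{-5}|y|$. Hence
\[
\Phi(y)\le\kappa\,y^*Ky+5R^{-5}|y|^2.
\]

Now let $y=\rho z$ with $\|z\|_\infty<R$. By~\eqref{eq:range}, Lemma~\ref{lem:det} applies with $\gamma=R^{-5}$. Since $\|T\|_\F^2\le|y|^2$, it gives
\[
2\log|p_j(\rho z)|\le\kappa\rho^2z^*Kz+\Big(15R^{-5}+\frac4{\sqrt k}\Big)4R^2n\le z^*Kz+\frac{2n}R
\]
for large~$k$, as required.
\end{proof}

\section{The optimal constant via rotational symmetry}
\label{sec:periodic}

\subsection{Two Scalar Estimates}

Periodicity makes the spectrum of $YL$ invariant under the $m$-th roots of unity. Passing from $\det(I-YL)^j$ to $p_j(y)$ removes some eigenvalues and so breaks this symmetry. The following lemma bounds the resulting error.

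\begin{lem}
\label{lem:orbit}
Let $\mu\in\C\setminus\{0\}$, let $O=\{\zeta\mu\mid\zeta^m=1\}$, and let $E\subseteq O$. With $\beta=10+4\log(2m)$,
\[
\sum_{\nu\in O\setminus E}\log|1-\nu|\le\log(1+|\mu|^m)+\sum_{\nu\in E}\big(\re\nu+\beta|\nu|^2\big).
\]
\end{lem}

\begin{proof}
We have $\prod_{\nu\in O}(1-s\nu)=1-s^m\mu^m$, which settles the case $E=\emptyset$. It also settles the case $|\mu|\le\frac12$, since then $-\log|1-\nu|\le\re\nu+|\nu|^2$ for each $\nu\in E$.

Suppose that $E\ne\emptyset$ and $|\mu|>\frac12$. For one of the radii $r\in\{1,1+\frac2m\}$ we have $\big|r|\mu|-1\big|\ge\frac1{2m}$. The maximum principle for the polynomial $\prod_{\nu\in O\setminus E}(1-s\nu)$ on the disc $|s|\le r$ gives
\[
\prod_{\nu\in O\setminus E}|1-\nu|\le(1+r^m|\mu|^m)(2m)^{|E|}\le e^2(1+|\mu|^m)(2m)^{|E|}.
\]
This suffices, because $\re\nu+\beta|\nu|^2\ge(\beta-2)|\nu|^2\ge2+\log(2m)$ for each $\nu\in E$.
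\end{proof}

\begin{lem}
\label{lem:cm}
We have $1\le c_m\le e$ for $m\ge3$, and $c_m\le1+2/m^2$ for $m\ge16$.
\end{lem}

\begin{proof}
Put $a=2/m$ and $s=x^m$, so that $c_m=\max_{s>0}ea\,s^{-a}\log(1+s)$. The choice $s=e^{1/a}$ gives $c_m\ge1$, and $a\log(1+s)\le\log(1+s^a)\le s^a$ gives $c_m\le e$. If $s\ge m$, then $ea\log(1+s)\le(1+s)^a\le s^a(1+a/m)$. If $s\le m$, then $s^{-a}\log(1+s)\le\log(1+m)$, and $ea\log(1+m)\le1$ for $m\ge16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}

We use Proposition~\ref{prop:criterion} once more, this time splitting the singular values of~$L$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Take $\psi$ to be the regular representation in Lemma~\ref{lem:split}, so that $B=L$ and $q=k$. Put $K=\frac dkQ$. Then $0\preceq K\preceq I$. As $d\ge tk$ by Lemma~\ref{lem:cm}, we also have $\tr K\le n/(\tau^2d)\le n/R^3$ for large~$k$. Fix $j\in[t]$, and let $y=\rho z$ with $\|z\|_\infty<R$.

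The regular character vanishes away from the identity, so $\tr(YL)^r$ is a sum over the zero-sum closed walks of length~$r$. It is therefore zero unless $m$ divides~$r$. By Newton's identities, $\det(I-sYL)$ is a polynomial in~$s^m$. Thus the nonzero eigenvalues of $YL$, each repeated $j$ times, can be partitioned into sets $O$ as in Lemma~\ref{lem:orbit}. By~\eqref{eq:pj}, the value $p_j(y)$ is the product of $1-\nu$ over the members $\nu$ that remain when the nonzero eigenvalues of $YM$ are removed. Summing Lemma~\ref{lem:orbit} over the partition and using Schur's inequality, we get
\begin{equation}
\label{eq:orbits}
\log|p_j(y)|\le\frac jm\sum_i\log(1+|\mu_i|^m)+\re\tr(YM)+\beta\|YM\|_\F^2,
\end{equation}
where $\mu_1,\dots,\mu_{nk}$ are the eigenvalues of~$YL$. Here $\tr(YM)=0$ and $\|YM\|_\F^2=|y|^2/d\le4R^2n/k$. Since $m\le k$, the last term is at most $n/(2R)$ for large~$k$.

By Lemma~\ref{lem:split}(a), the $\mu_i$ are also the eigenvalues of~$T$. Consider first those with $|\mu_i|\le R^{-4}$. As $m\ge3$, they satisfy $\log(1+|\mu_i|^m)\le R^{-4}|\mu_i|^2$. By Schur's inequality, Lemma~\ref{lem:split}(b) and~\eqref{eq:range}, their total contribution to~\eqref{eq:orbits} is at most
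\[
jR^{-4}\|T\|_\F^2\le\frac{jk}d\cdot\frac{4n}{R^2}\le\frac n{2R}.
\]

For the other eigenvalues, triangularize $T$ to obtain an orthonormal basis $x_1,\dots,x_{nk}$ with $\mu_i=x_i^*Tx_i$, and put $\theta_i=x_i^*T_0x_i$. Then $\sum_i|\theta_i|^2\le\|T_0\|_\F^2=y^*Qy$, and $|\mu_i-\theta_i|\le R^{-5}$ by~\eqref{eq:range}. Hence $|\theta_i|\ge(1-1/R)|\mu_i|$ whenever $|\mu_i|>R^{-4}$. By the definition of $c_m$, these eigenvalues contribute at most
\[
\frac{jc_m}{2e}\sum_{|\mu_i|>R^{-4}}|\mu_i|^2
\le\frac{jc_m}{2e}\cdot\frac{y^*Qy}{(1-1/R)^2}
=\frac{c_mjk}{d}\cdot\frac{e^{14/R}}{(1-1/R)^2}\cdot\frac12z^*Kz
\le\frac12z^*Kz.
\]
The last step uses~\eqref{eq:R} and $d/(c_mjk)\ge1+\eta/c_m\ge1+\eta/e$. Altogether $\log|p_j(\rho z)|\le\frac12z^*Kz+n/R$, and Proposition~\ref{prop:criterion} supplies the $t$ cycles.

For the lower bound, let $D(\ell,d)$ have $\ell\ge2$ layers $V_1,\dots,V_\ell$ of $d$ vertices each, with all arcs from each layer to the cyclically next one. Give the arcs from $V_\ell$ to $V_1$ the label $1\in\Z/k$, and all other arcs the label~$0$. This digraph is $d$-regular and $\ell$-periodic. A directed cycle meets all layers in the same number $r\ge1$ of vertices, and it has length $r\ell$ and label sum~$r$. A zero-sum cycle therefore uses at least $k$ vertices of~$V_1$, so $D(m,tk-1)$ does not have $t$ disjoint ones.
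\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
Replace each label $w(uv)$ by $(w(uv),1)\in\Gamma\times\Z/m$. The new labelling is $m$-periodic, its group has order $m|\Gamma|\ge m$, and its zero-sum cycles are exactly the cycles sought. The first claim follows from Theorem~\ref{thm:periodic}, applied with $\eta/2$, and Lemma~\ref{lem:cm}.

For the second claim let $\Gamma=\Z/k$ with $\gcd(k,m)=1$, and consider $D(m+1,tmk-1)$. A cycle with $r$ vertices in each layer is zero-sum and has length divisible by $m$ only if $mk$ divides~$r$. Hence there are no $t$ disjoint cycles of this kind.
\end{proof}

\begin{rem}
Periodicity was used only to group the eigenvalues of $YL$ into orbits. We do not know whether the constant $e$ in Theorem~\ref{thm:general} can be replaced by~$1$ without this hypothesis, even for $t=1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAC22} H. Akrami, N. Alon, B. R. Chaudhury, J. Garg, K. Mehlhorn, and R. Mehta. EFX allocations: simplifications and improvements. arXiv:2205.07638.

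\bibitem{AK21} N. Alon and M. Krivelevich. Divisible subdivisions. \emph{J. Graph Theory}, Vol. 98 (2021) 623--629.

\bibitem{AL89} N. Alon and N. Linial. Cycles of length $0$ modulo $k$ in directed graphs. \emph{J. Combin. Theory Ser. B}, Vol. 47, No. 1 (1989) 114--119.

\bibitem{BBK22} B. A. Berendsohn, S. Boyadzhiyska, and L. Kozma. Fixed-point cycles and approximate EFX allocations. In \emph{47th International Symposium on Mathematical Foundations of Computer Science}, LIPIcs (2022).

\bibitem{BA82} B. Berndtsson and M. Andersson. Henkin--Ramirez formulas with weight factors. \emph{Ann. Inst. Fourier}, Vol. 32, No. 3 (1982) 91--110.

\bibitem{CGHS25} R. Campbell, J. P. Gollin, K. Hendrey, and R. Steiner. Optimal bounds for zero-sum cycles. I. \emph{J. Combin. Theory Ser. B} (2025).

\bibitem{Ego81} G. P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Adv. Math.}, Vol. 42 (1981) 299--305.

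\bibitem{Fal81} D. I. Falikman. Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Math. Notes}, Vol. 29 (1981) 475--479.

\bibitem{Fri89} S. Friedland. Every $7$-regular digraph contains an even cycle. \emph{J. Combin. Theory Ser. B}, Vol. 46 (1989) 249--252.

\bibitem{HJ13} R. A. Horn and C. R. Johnson. \emph{Matrix Analysis}, second edition. Cambridge University Press (2013).

\bibitem{Siv26} V. Sivashankar. Zero-sum cycles in regular digraphs. arXiv:2608.14515.

\bibitem{Tho92} C. Thomassen. The even cycle problem for directed graphs. \emph{J. Amer. Math. Soc.}, Vol. 5 (1992) 217--229.

\end{thebibliography}

\end{document}
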